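\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Int}{int}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak}

\begin{document}
\sloppy

\title[Compact common tiles near fractional tiles]{Compact common tiles for two lattices near any fractional tile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greb\'ik and Kolountzakis proved that two lattices of equal volume, with bounded measurable fundamental domains $D_1,D_2$, have a measurable common tile in $D_1+D_2$. We show that if $f\ge0$ is any compactly supported function that tiles with both lattices, then every neighborhood of its support contains a compact common tile whose boundary has measure zero. This characterizes the open sets that contain such a tile. For almost every pair of lattices the interior of $D_1+D_2$ is one of them. The neighborhood is necessary: whenever $\rank(L_1\cap L_2)\le d-2$, the support of $f$ itself may contain no measurable common tile.
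\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

A function $f\in L^1(\RR^d)$ \textit{tiles} with a full-rank lattice $L\subseteq\RR^d$ at \textit{level} $m$ if
$$
\sum_{\ell\in L}f(x+\ell)=m\quad\text{for almost every }x.
$$
A measurable set is a \textit{tile} if its indicator function tiles. The level is $1$ unless we say otherwise. A \textit{fundamental domain} of $L$ is any set, measurable or not, with exactly one point in each coset of $L$. We write $|A|$ for Lebesgue measure, $B_r$ for the open ball of radius $r$ about $0$, and $\supp f$ for the closed essential support. A bounded set is \textit{Jordan measurable} if its boundary is null.

The search for one set that tiles with several lattices goes back to the question of Steinhaus on the rotations of $\ZZ^2$, see \cite{JM}. For finitely many lattices it was taken up in \cite{Kol}. Two lattices $L_1,L_2$ of equal volume always share a measurable tile \cite{HW}, and even a bounded one \cite{GrK,Spy}.

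Greb\'ik and Kolountzakis \cite{GK} showed where such a tile can be placed: if $D_i$ is a bounded measurable fundamental domain of $L_i$, then $D_1+D_2$ contains a measurable common tile. They start from the function $\one_{D_1}*\one_{D_2}$, which tiles with both lattices, and use its special form to apply a matching theorem of Bowen, Kun and Sabok \cite{BKS}. For an arbitrary function $0\le f\le1$ that tiles with both lattices at integer levels, Speegle \cite{Spe} found a subset of $\{f>0\}$ satisfying the same identities. His set need not be measurable, and he notes that the most natural form of the problem asks for a measurable set.

Our main result applies to every such $f$ of compact support. It enlarges the support by an arbitrarily small amount and gives a tile that is compact and Jordan measurable.

\begin{theorem}\label{th:main}
Let $L_1,L_2\subseteq\RR^d$ be lattices. Suppose that the measurable function $f:\RR^d\to[0,1]$ has compact support and tiles with $L_i$ at a positive integer level $m_i$, $i=1,2$. Then for every $\eps>0$ there is a compact set
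$$
T\subseteq\supp f+B_\eps,\qquad |\partial T|=0,
$$
which tiles with $L_i$ at level $m_i$, $i=1,2$. Moreover, some set $E$ with $\Int T\subseteq E\subseteq T$ meets every coset of $L_i$ in exactly $m_i$ points, $i=1,2$.
\end{theorem}

It follows that a Jordan measurable common fundamental domain needs essentially no more room than an arbitrary one.

\begin{corollary}\label{cor}
Let $L_1,L_2$ have equal volume and let $\mathcal U\subseteq\RR^d$ be open. The following are equivalent.
\begin{enumerate}
\item[(i)] $\mathcal U$ contains the closure of a bounded common fundamental domain, not necessarily measurable.
\item[(ii)] $\mathcal U$ contains the support of a compactly supported $f\ge0$ that tiles with both lattices.
\item[(iii)] $\mathcal U$ contains the closure of a Jordan measurable common fundamental domain.
\end{enumerate}
\end{corollary}

In particular the infimum of the diameters is the same for these three kinds of objects. For the sum of two fundamental domains we obtain the following.

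\begin{theorem}\label{th:sum}
Let $L_1,L_2\subseteq\RR^d$, $d\ge2$, have equal volume and bounded measurable fundamental domains $D_1,D_2$. Every neighborhood of $\overline{D_1+D_2}$ contains a compact Jordan measurable common tile. If no subspace other than $\{0\}$ and $\RR^d$ is spanned both by vectors of $L_1$ and by vectors of $L_2$, then the interior of $D_1+D_2$ contains such a tile.
\end{theorem}

The last hypothesis holds for $L_2=AL_1$ with $A$ outside a null subset of $SL_d(\RR)$. It cannot simply be dropped. Let $L_1=\ZZ^2$ and $L_2=a\ZZ\times a^{-1}\ZZ$, with $a>0$ irrational, and let $D_1,D_2$ be the usual rectangles. For a bounded common tile $T$, the function $\widehat{\one_T}(\xi,0)$ vanishes on $(\ZZ\cup a^{-1}\ZZ)\setminus\{0\}$. Counting zeros with Jensen's formula, in the spirit of \cite{KW}, shows that $T$ has horizontal width at least $1+a$. This is the full width of $D_1+D_2$.

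Finally, Theorem \ref{th:main} fails without the enlargement, even if we ask only for a measurable tile. So the measurable form of Speegle's problem has a negative answer.

\begin{theorem}\label{th:example}
Let $L_1,L_2\subseteq\RR^d$ have equal volume and suppose that $k=d-\rank(L_1\cap L_2)\ge2$. There is a compact set $S$ such that $\frac12\one_S$ tiles with both lattices, but no measurable subset of $S$ does.
\end{theorem}

The condition on $k$ is sharp. For $k\le1$ the argument in \cite[Section 3]{GK} uses only that $f\ge0$ tiles and has bounded support, and it gives a measurable common tile in $\{f>0\}$.

Two questions are not answered here. For the pairs of lattices excluded in Theorem \ref{th:sum}, we do not know whether the measurable tile of \cite{GK} can always be made Jordan measurable without leaving $D_1+D_2$. We also do not know whether the set $E$ in Theorem \ref{th:main} can be Borel.

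\subsection{Reduction to a single step}\label{ss:reduction}

Fix $L_1,L_2,m_1,m_2$. A \textit{fractional tile} is a function satisfying the hypotheses of Theorem \ref{th:main}. For a fractional tile $g$ put
$$
Q(g)=\supp g\cap\supp(1-g).
$$
This set is compact and nonempty. On any ball that misses it, $g$ is almost everywhere $0$ or almost everywhere $1$, by connectedness. We always take $g$ to be locally constant off $Q(g)$.

\begin{proposition}\label{pr:step}
For every fractional tile $g$ and every $\delta>0$ there is a fractional tile $g'$ which agrees with $g$ outside $Q(g)+B_\delta$ and has $|Q(g')|<\delta$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $g_0=f$ and $\delta_0=\eps/3$. Obtain $g_{n+1}$ from $g_n$ by Proposition \ref{pr:step} with $\delta=\delta_n$. Here, for $n\ge1$, we take $\delta_n\le\delta_{n-1}/2$ so small that $K_n=Q(g_n)+\overline{B_{2\delta_n}}$ has measure less than $\delta_{n-1}$. The compact sets $K_0,K_1,\dots$ decrease, and all $g_m$ with $m\ge n$ agree off $K_n$. So $g_n$ converges almost everywhere to a fractional tile $g$, and $Q(g)\subseteq\bigcap K_n$ is null. Let $T=\supp g$. Then $\partial T\subseteq Q(g)$, $g=\one_T$ almost everywhere, and $T\subseteq\supp f\cup K_0\subseteq\supp f+B_\eps$.

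Let $\Gamma=L_1+L_2$. For each coset $p+\Gamma$ choose $t_n\to0$ such that the tiling identities for $\one_T$ hold everywhere on $p+t_n+\Gamma$. Along a subsequence, $\one_T(\cdot+t_n)$ converges pointwise on $p+\Gamma$. The limit satisfies both identities, since the sums are finite. It is $1$ on $\Int T$ and $0$ off $T$. These limits define $\one_E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{th:main} gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(i) is trivial. Let $E$ be as in (i). Let $\nu$ be a finitely additive, translation invariant extension of Lebesgue measure to all bounded sets; it exists because $\RR^d$ is abelian. For a continuous probability density $\phi$ supported near $0$, put $f(x)=\int_E\phi(x-y)\,d\nu(y)$. This function is continuous and supported in $\mathcal U$, and
$$
\sum_{\ell\in L_i}f(x+\ell)=\int\sum_{\ell\in L_i}\one_E(y+\ell)\,\phi(x-y)\,d\nu(y)=1.
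$$
\end{proof}

Sections \ref{s:graph}--\ref{s:smooth} prove Proposition \ref{pr:step}. As in \cite{GK}, we regard a fractional tile as a weighting of the edges of a bipartite graph, which must be rounded to $0$ and $1$. Rounding of flows was used for circle squaring by Marks and Unger \cite{MU}, and M\'ath\'e, Noel and Pikhurko \cite{MNP} obtained Jordan measurable pieces in this way. There, rounding errors can be sent along all edges of a grid. Here we may use only the edges near $Q(g)$, whose graph is not known in advance. We show that after a slight thickening each of its components either follows a straight line or grows at least quadratically, and we treat these two cases separately.

\section{The graphing of a bounded set}\label{s:graph}

Let $X_i=\RR^d/L_i$, with Lebesgue measure. We regard a point $p\in\RR^d$ as an \textit{edge} joining the \textit{vertices} $p+L_1\in X_1$ and $p+L_2\in X_2$. Thus a bounded measurable set is a bipartite multigraph of bounded degree, and each of its components lies in a coset of $\Gamma=L_1+L_2$. Two parallel edges count as a cycle. Null sets are discarded together with their $\Gamma$-translates. Choices in finite subgraphs are made measurably, using the lexicographic order of $\RR^d$.

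We use the following known facts about such a graph.
\begin{enumerate}
\item[(F1)] It is a graphing, since translations preserve measure. So counting inequalities can be integrated (mass transport). In particular, the infinite components from which a nonempty finite set has been chosen measurably form a null set.
\item[(F2)] It is hyperfinite: after deleting a set of edges of arbitrarily small measure, its components have bounded size. This holds because connected vertices of $X_1$ lie in one orbit of the abelian group $L_2$; see \cite[Lemma 1]{GK} and \cite[Section 2]{BKS}.
\item[(F3)] Almost every component of superlinear growth is one-ended \cite[Proposition 2.1]{BKS}. In almost every one-ended component one can measurably choose a one-ended spanning tree \cite{Tim,CGMT}.
\item[(F4)] Suppose that edge weights in $[0,1]$ on one component have an integer sum at each vertex. Then the noninteger weights can be changed to $0$ or $1$ without changing these sums. For finite graphs this is the integrality of flows. The infinite case follows by compactness, with no measurability claimed; see also \cite{Spe}.
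\end{enumerate}

For a function $u$ on edges, $\dv u(v)$ is the sum of $u$ over the edges at $v$ if $v\in X_1$, and minus this sum if $v\in X_2$. A weighting $h$ with values in $[0,1]$ has a \textit{residual digraph}: an edge gives an arc from $X_1$ to $X_2$ if $h<1$ on it, and an arc from $X_2$ to $X_1$ if $h>0$ on it. To \textit{push} an amount $t$ along a walk is to add $t$ at each step from $X_1$ to $X_2$ and subtract $t$ at each other step. This raises the divergence by $t$ at the start, lowers it by $t$ at the end, and changes it nowhere else.

Let $k=d-\rank(L_1\cap L_2)$. For $\ell_i\in L_i$ let $\psi(\ell_1+\ell_2)$ be the orthogonal projection of $\ell_2$ onto $(L_1\cap L_2)^\perp\cong\RR^k$. This defines a homomorphism $\psi:\Gamma\to\RR^k$, and
\begin{equation}\label{eq:finite}
\{\gamma\in\Gamma:|\gamma|\le R,\ |\psi(\gamma)|\le R\}\quad\text{is finite for every }R.
\end{equation}
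Indeed, we can shift $\ell_2$ by $L_1\cap L_2$ to make it bounded, and then $\ell_1$ is bounded too. A set $C\subseteq p+\Gamma$ is \textit{straight} if $\psi(C-p)$ stays within bounded distance of a subspace of dimension at most $1$.

Now fix $g$ and $\delta$ as in Proposition \ref{pr:step}. For $r>0$ put
$$
U_r=Q(g)+B_r,\qquad g_r=g*\one_{B_r}/|B_r|.
$$
The function $g_r$ is continuous and satisfies the tiling identities everywhere. We have $0<g_r<1$ on $U_r$ and $g_r=g$ off $U_r$. Let $C_r(p)$ be the edge set of the component of $p$ in $U_r$, or the empty set if $p\notin U_r$. An \textit{$r$-filling} of $p+\Gamma$ is a function $h:p+\Gamma\to\{0,1\}$ that equals $g$ off $U_r$ and satisfies both tiling identities. Fillings exist by (F4).

\begin{lemma}\label{lm:generic}
There are $\eta\in(0,\delta)$ and a conull $\Gamma$-invariant set $\Omega$ with the following property. For $p_0\in\Omega$, each statement below has a constant truth value for $(p,r)$ near $(p_0,\eta)$.
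\begin{enumerate}
\item[(a)] $p+\gamma\in C_r(p)$, for a given $\gamma\in\Gamma$.
\item[(b)] $C_r(p)$ is infinite.
\item[(c)] $C_r(p)$ is not straight.
\item[(d)] Some $r$-filling takes given values on $p+A$, for a given finite $A\subseteq\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r'\ge r+|t|$, then translation by $t$ maps $C_r(p)$ into $C_{r'}(p+t)$ and maps $r$-fillings to $r'$-fillings. So each statement passes from $(p,r)$ to $(p+t,r')$. Hence the infimum $\theta(p)$ of the radii for which it holds is a $1$-Lipschitz function of $p$, or is identically infinite. There are countably many statements, so we can choose $\eta$ such that all the sets $\{\theta=\eta\}$ are null. Let $\Omega$ be the complement of their $\Gamma$-translates.
\end{proof}

Write $U=U_\eta$. Let $O_1$ be the union of the straight components of $U\cap\Omega$ and $O_2$ the union of the others. Both sets are relatively open in $\Omega$.

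\section{The case of straight components}\label{s:straight}

\begin{lemma}\label{lm:straight}
There is a function $\tau_0:O_1\to\{0,1\}$ with the same vertex sums as $g_\eta|_{O_1}$ almost everywhere, such that almost every point of $O_1$ has a neighborhood on which $\tau_0$ is almost everywhere constant.
\end{lemma}

\begin{proof}
Let $p\in O_1$ and $C=C_\eta(p)$. By Lemma \ref{lm:generic} there is $r>\eta$ such that $C^*=C_r(p)$ is straight, and is finite if $C$ is. For small $t$ we have $C_\eta(p+t)-t\subseteq C^*$. By (a), this set agrees with $C$ on any given finite part of $C^*$ once $t$ is small enough. The required sum at any given vertex is also stable, being a continuous integer-valued function of $t$.

If $C$ is finite, let $\tau_0$ be the lexicographically least $0$--$1$ weighting of $C$ with the required sums. By the above, it does not change under small translations. From now on $C$ is infinite, and a filling means an $\eta$-filling.

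\step{1. Heights and cuts.}
Let $\lambda$ be the first coordinate of $\psi$ that is unbounded on $C-p$, and call $\lambda(q-p)$ the \textit{height} of the edge $q$. By \eqref{eq:finite} and straightness, a bounded range of heights contains only finitely many edges of $C^*$. Also, every infinite subset of $C^*$ leads to the same $\lambda$. By (b) this applies to $C_\eta(p+t)-t$ for small $t$. Heights of adjacent edges differ by a bounded amount. By (F1) we may assume that the heights on $C$ are unbounded in both directions.

A \textit{cut} is a set $W$ of vertices of $C$ that contains both endpoints of every sufficiently low edge and no endpoint of any sufficiently high edge. Its edge boundary $\partial W$ is finite and nonempty. For a filling $h$, let $s_h(W)$ be the number of residual arcs in $C$ that leave $W$. If $s_h(W)=0$, we say that $h$ \textit{saturates} $W$ and that $W$ is \textit{tight}. Saturation means that $h$ takes prescribed values on $\partial W$.

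For two fillings, $s_h(W)-s_{h'}(W)$ is the flux of $h'-h$ out of $W$. It does not depend on $W$, because $\dv(h'-h)=0$ and two cuts differ in finitely many vertices. If $h$ saturates $W$ and $h'$ saturates $W'$, this number is both $\le0$ and $\ge0$, so $s_h(W')=0$. Thus a filling that saturates one cut saturates all tight cuts.

\step{2. Tight cuts exist.}
Fix a cut $W_0$ and a filling $h$ that minimizes $s_h(W_0)$. Suppose that $h$ saturates no cut. Consider the vertices reachable in the residual digraph from the endpoints of edges below height $-n$. No arc leaves this set, so it is not a cut. Hence a directed path leads from below height $-n$ to above height $n$. For large $n$, pushing $1$ along this path lowers $s_h(W_0)$ by $1$ and disturbs the vertex sums only at the two ends. A pointwise limit as $n\to\infty$ is a filling that contradicts minimality.

A given cut of $C$ is described by a bounded range of heights. So for small $t$ it corresponds to a cut of $C_\eta(p+t)$ with boundary $\partial W+t$. By (d), one is tight if and only if the other is. In particular tightness is a measurable condition.

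For almost every $C$ there are tight cuts whose whole boundary lies arbitrarily high. Otherwise the heights of the lowest boundary edges of tight cuts would have a maximum. This would select a finite set of edges of $C$, contrary to (F1). Likewise there are tight cuts with arbitrarily low boundary.

\step{3. Definition of $\tau_0$.}
A \textit{window} is the finite set of edges with both endpoints in $W^+\setminus W^-$, where $W^\pm$ are tight cuts. Every finite set of edges lies in a window. Indeed, join each of its vertices by rays to height $+\infty$ and to height $-\infty$. Then take $\partial W^-$ disjoint from the upward rays and $\partial W^+$ disjoint from the downward rays.

Let $\mathcal F$ be the set of restrictions to $C$ of the fillings that saturate the tight cuts. Their values on $\partial W^+\cup\partial W^-$ are fixed. So $\mathcal F$ is the product of its set of restrictions to a window and its set of restrictions to the other edges. On each window choose the lexicographically least restriction. By the product structure, the choices on nested windows agree. Together they define an element $\tau_0$ of $\mathcal F$.

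The value $\tau_0(p)$ is determined by one window containing $p$, the boundary values of its two cuts, and the required vertex sums. All these data are stable under small translations.
\end{proof}

\section{The case of components that are not straight}\label{s:growth}

\begin{lemma}\label{lm:growth}
If $C_r(p)$ is not straight and $r'>r$, then $C_{r'}(p)$ has at least quadratic growth.
\end{lemma}

\begin{proof}
Put $C=C_r(p)$, $\rho=(r'-r)/(2d)$ and $\tilde\gamma=(\gamma,\psi(\gamma))\in\RR^{d+k}$. Let $\Sigma=(C-C)\cap B_\rho$. Choose $s_1,\dots,s_m\in\Sigma$ such that the $\tilde s_i$ form a basis of the real span $V$ of $\{\tilde s:s\in\Sigma\}$. Then $m\le2d$.

Since $C$ is bounded, it is covered by finitely many sets $q+\Sigma$ with $q\in C$. So the points $\tilde\gamma$, $\gamma\in C-p$, stay within bounded distance of $V$. They also stay within bounded distance of $\{0\}\times\RR^k$, and hence of the intersection of these two subspaces. As $C$ is not straight, the intersection has dimension at least $2$. Equivalently,
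$$
V_0=\Big\{a\in\RR^m:\sum a_is_i=0\Big\}
$$
has dimension at least $2$.

For $|t|\le r'-r$, the set $C+t$ is a connected subgraph of $U_{r'}$. Write $s_i=q_i-q_i'$ with $q_i,q_i'\in C$. If also $|t+s_i|\le r'-r$, then $C+t$ and $C+t+s_i$ share the edge $q_i+t$. So $p+t$ and $p+t+s_i$ are joined in $U_{r'}$ by a path whose length is bounded independently of $t$.

Let $a\in V_0$ with $\|a\|_\infty\le n$. We can go from $0$ to $\lfloor a\rfloor$ in $O(n)$ unit steps of $\ZZ^m$, staying within $\ell^\infty$-distance $1$ of the segment $[0,a]$. Every point $z$ on the way has $|\sum z_is_i|\le m\rho\le r'-r$. Hence $p+\sum\lfloor a_i\rfloor s_i$ is at distance $O(n)$ from $p$ in $U_{r'}$. There are at least $cn^2$ different vectors $\lfloor a\rfloor$, for some $c>0$. They give different edges because the $\tilde s_i$ are independent.
\end{proof}

Next we round measurably on most of $O_2$. We keep a sparse set $H$ of fractional edges, which will absorb errors in the next section. Step 1 below is the extreme point argument of \cite{BKS}, and Step 2 adapts their use of cycles and one-ended trees.

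\begin{lemma}\label{lm:sparse}
For every $\eps>0$ there are a fractional tile $\tau$, an integer $N\ge1$ and measurable sets $H\subseteq G\subseteq O_2$ such that, up to null sets:
\begin{enumerate}
\item[(i)] $N\tau$ is integer-valued, $\tau=g$ off $U$, and $\tau=\tau_0$ on $O_1$;
\item[(ii)] $|O_2\setminus G|<\eps$, $|H|<\eps$, $H=G\cap\{0<\tau<1\}$, and all components of $H$ are infinite;
\item[(iii)] in the residual digraph of $\tau$ on $G$, every vertex lies on a closed directed walk through a vertex of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lm:generic}(c), there is $r<\eta$ such that $C_r(p)$ is not straight for all $p\in O_2$ outside a set of measure less than $\eps$. Fix $r'\in(r,\eta)$ and an integer $n$ with $1/n<g_\eta<1-1/n$ on $\overline{U_{r'}}$.

\step{1. Bounded denominators.}
Consider the fractional tiles $\chi$ that equal $g$ off $U$, equal $\tau_0$ on $O_1$, and satisfy $\lfloor ng_\eta\rfloor\le n\chi\le\lceil ng_\eta\rceil$ on $O_2$. They form a nonempty, convex, weak$^*$ compact set. Let $\chi$ be an extreme point.

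The graph $\{n\chi\notin\ZZ\}$ has no vertex of degree $1$. It is almost everywhere acyclic, since otherwise we could push a small amount in either direction around a family of disjoint cycles of positive measure. By (F2), its average degree is then at most $2$, so almost all its degrees equal $2$. The two values of $n\chi$ at each of its vertices have an integer sum. Therefore both functions $\chi\pm\sin(2\pi n\chi)/(2\pi n)$ belong to our convex set. By extremality, $N\chi$ is integer-valued for $N=2n$.

Let $G$ be the union of the one-ended components of $\{0<\chi<1\}$. We have $0<\chi<1$ on $O_2\cap U_{r'}$, so Lemma \ref{lm:growth} and (F3) give $|O_2\setminus G|<\eps$.

\step{2. Thinning the fractional edges.}
Call a fractional tile $\tau$ \textit{admissible} if $N\tau$ is integer-valued, $\tau=\chi$ off $G$, and each component of $G$ contains exactly one infinite component of $\{0<\tau<1\}$, which is one-ended. Let $H$ be the union of these infinite components. The function $\chi$ is admissible. We claim that for every admissible $\tau$ there is an admissible $\tau'$ with
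\begin{equation}\label{eq:gain}
\int\tau'^2\ge\int\tau^2+\frac{|H|}{3N^2}.
\end{equation}
Since $\int\tau^2\le\int g$, finitely many repetitions then lead to $|H|<\eps$.

The graph $H$ has no bridge. Indeed, one side of a bridge would be finite, and summing $\dv\tau$ over that side would show that the bridge has integer weight. So every edge of $H$ lies on a cycle. By (F2) we can delete edges so that the components have bounded size, while edges of total measure at least $\frac34|H|$ still lie on cycles. In a finite graph, a uniformly random subgraph with even degrees contains each edge that lies on a cycle with probability $\frac12$. Hence there is a measurable family of edge-disjoint cycles in $H$, of bounded length and total measure at least $\frac38|H|$.

Take one-ended spanning trees of the components of $H$, directed towards the end, so that each vertex has finitely many descendants. Take $Z\subseteq H$ such that $H\setminus Z$ has finite components. Let $P$ consist of the endpoints of the edges of $Z$ and all their ancestors. For every $j$, the vertices of $P$ with fewer than $j$ descendants have measure at most $2j|Z|$. So, by (F2), we can make $P$ as small in measure as we wish. We make it so small that the cycles of our family that avoid $P$ have measure at least $\frac13|H|$.

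Push $1/N$ around each of these cycles. For a cycle of length $l$, one of the two directions increases $\sum\tau^2$ by at least $l/N^2$, and we use that direction. The result $\tau'$ satisfies \eqref{eq:gain}. In each component of $H$, the tree edges on $P$ remain fractional and form a one-ended tree. Every infinite connected subgraph of $H$ contains infinitely many vertices of $P$. Therefore $\tau'$ is admissible.

\step{3. Directed walks.}
Take an admissible $\tau$ with $|H|<\eps$, and round its finite fractional components in $G$ by (F4). Then (i) and (ii) hold.

Let $W$ be the set of vertices of $G$ from which no directed walk in $G$ reaches $H$. No arc leaves $W$. So an edge of $G$ with exactly one endpoint in $W$ has $\tau=1>\chi$ if that endpoint is in $X_1$, and $\tau=0<\chi$ if it is in $X_2$. Each such edge contributes negatively to $\int_W\dv(\chi-\tau)=0$, and other edges contribute nothing. Hence these edges form a null set, and $W$ is a union of components of $G$. Every component meets $H$, so $W$ is null. In the same way, almost every vertex can be reached from $H$. Finally, $H$ is connected within each component of $G$, and its edges give arcs in both directions. This proves (iii).
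\end{proof}

\section{Smoothing and rounding again}\label{s:smooth}

Fix $\eps=\delta/6$ and take $\tau,N,G,H$ from Lemma \ref{lm:sparse}. Choose $\eta'\in(\eta,\delta)$ such that $U'=U_{\eta'}$ has null boundary. Let $\phi$ be a probability density on $B_\rho$, where $\rho<\eta'-\eta$, and put
$$
\sigma=\tau*\phi .
$$
This is a continuous fractional tile, equal to $g$ off $U'$. By Lemma \ref{lm:straight}, $\tau$ is almost everywhere constant near almost every point outside $O_2$. Hence, uniformly in $\phi$,
\begin{equation}\label{eq:close}
\|\sigma-\tau\|_1\to0\quad\text{and}\quad|\{\sigma\ne\tau\}\setminus O_2|\to0\qquad\text{as }\rho\to0.
\end{equation}
On most of $G$ the function $\sigma$ is close to $0$ or $1$. The next lemma makes it exactly $0$ or $1$ on most of $G$, by changes in finite subgraphs only.

\begin{lemma}\label{lm:contract}
If $\rho$ is small enough, there is a fractional tile $\sigma'$ such that $|\{0<\sigma'<1\}|<5\eps$ and $\{\sigma'\ne\sigma\}$ is a subgraph of $U'$ with finite components.
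\end{lemma}

\begin{proof}
Directed walks are taken in the residual digraph of $\tau$ on $G$. Distances are taken in the graph $U'$.

\step{1. Cells.}
Choose $D$ so that all edges of $G$, outside a set of measure less than $\eps$, have an endpoint on a closed directed walk of length at most $D$ through a vertex of $H$. For each vertex $v$ that lies on such a walk, fix one walk $\omega_v$ and a vertex $\hat v$ of $H$ on it. By (F2), delete from $H$ a set $H_0$ of edges with
$$
|H_0|<\eps/(8D+4),
$$
so that the vertices of $H$ split into connected pieces of size at most some $n$. Put $v$ and $w$ in the same \textit{cell} if $\hat v$ and $\hat w$ lie in the same piece. In that case there is a directed walk from $v$ to $w$ in $\omega_v\cup H\cup\omega_w$ of length at most $R=2D+n$. Every piece contains an endpoint of an edge of $H_0$. So a measurable set with one vertex from each cell has measure at most $2|H_0|$.

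Let $\kappa>0$ be small; it is fixed in Step 3 in terms of $N$, $R$ and the maximal degree of $U'$. Choose $Z_0\subseteq U'$ of small measure such that $U'\setminus Z_0$ has finite components, and put
$$
u_0=\sigma-\tau,\qquad Z=Z_0\cup\{|u_0|>\kappa\}.
$$
A cell is \textit{active} if no endpoint of an edge of $Z$ is within distance $R$ of it. An active cell, with the walks just described, lies in one component of $U'\setminus Z$. The edges with an endpoint in an inactive cell have measure at most $C_1|Z|$, where $C_1$ depends only on $R$ and the maximal degree.

\step{2. Contracting the active cells.}
Call each active cell, and each vertex outside the active cells, a \textit{node}. Consider the functions $u$ on $U'$ such that
\begin{itemize}
\item $u=u_0$ on $Z$, and elsewhere $u$ lies between $0$ and $\kappa\operatorname{sgn}u_0$;
\item the sum of $\dv u$ over each node is $0$.
\end{itemize}
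On each component of $U'\setminus Z$ these conditions define a polytope, which contains $u_0$. Choose an extreme point of it that minimizes $\sum|u|$, which is a linear function there. This defines $u$, with $\|u\|_1\le\|u_0\|_1$. Hence $Z'=Z\cup\{|u|=\kappa\}$ satisfies
\begin{equation}\label{eq:Z}
|Z'|\le|Z_0|+\|u_0\|_1/\kappa.
\end{equation}

By extremality, the edges outside $Z'$ with $u\ne0$ form a forest on the nodes, without loops and with finite components. Every leaf meets an edge of $Z'$, since its total divergence is $0$. In a finite forest, the sum of $(\deg-2)^+$ over all nodes is at most the number of leaves. Let $F$ be the set of edges that have $u\ne0$ and an endpoint in an active cell. Counting cells, leaves and edges of $Z'$, we get
\begin{equation}\label{eq:F}
|F|\le 2\cdot2|H_0|+2|Z'|+|Z'|.
\end{equation}

\step{3. Correcting the divergence.}
The function $\dv u$ vanishes except at endpoints of edges of $F$ in active cells, and its sum over each active cell is $0$. Cancel it by pushing, within each active cell, from the vertices of negative divergence to those of positive divergence, along the walks of Step 1. Let $u'$ be the total amount added to the edges, and put
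$$
\sigma'=\tau+u+u'.
$$
Then $\sigma'$ satisfies the tiling identities. It equals $\sigma$ on $Z$ and off $U'$, so $\{\sigma'\ne\sigma\}$ has finite components.

An edge is used only by walks that start within distance $R$ of it. So $|u'|\le C_2\kappa$, where $C_2$ depends only on $R$ and the maximal degree. We take $\kappa=1/((C_2+1)N)$. Then $|u+u'|\le1/N$ off $Z$. Both $u$ and $u'$ are nonnegative where $\tau=0$ and nonpositive where $\tau=1$. As $N\tau$ is integer-valued, it follows that $0\le\sigma'\le1$.

An edge with $0<\sigma'<1$ belongs to one of the following sets:
\begin{itemize}
\item $H\cup(O_2\setminus G)$, of measure less than $2\eps$;
\item $\{\sigma\ne\tau\}\setminus O_2$;
\item the edges of $G$ with no endpoint in an active cell, of measure less than $\eps+C_1|Z|$;
\item $F$ and the walks $\omega_v$ of its endpoints, of measure at most $(2D+1)|F|$.
\end{itemize}
By \eqref{eq:F}, the total measure is less than
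$$
4\eps+|\{\sigma\ne\tau\}\setminus O_2|+(C_1+6D+3)|Z'|.
$$
The constants $D,C_1,\kappa$ do not depend on $Z_0$, $\rho$ or $\phi$. By \eqref{eq:close} and \eqref{eq:Z}, the total is less than $5\eps$ when $|Z_0|$ and $\rho$ are small.
\end{proof}

The changes in Lemma \ref{lm:contract} are only measurable. To carry them out on open sets we choose $\phi$ generically.

\begin{lemma}\label{lm:signs}
There are arbitrarily small $\rho$ and probability densities $\phi$ on $B_\rho$ with the following property. For every finite $A\subseteq\Gamma$ and all integers $n,n_\gamma$, the sign ($+$, $-$ or $0$) of
\begin{equation}\label{eq:form}
\sum_{\gamma\in A}n_\gamma\,\sigma(p+\gamma)-n
\end{equation}
is constant near almost every $p$.
\end{lemma}

\begin{proof}
The function \eqref{eq:form} equals $w*\phi$, where $w=\sum n_\gamma\tau(\cdot+\gamma)-n$. There are countably many such $w$. Choose $\rho$ so that all the sets $\{p:\dist(p,\supp w)=\rho\}$ are null, and let $\phi(t)$ be proportional to $e^{\xi\cdot t}\one_{B_\rho}(t)$.

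If $\dist(p,\supp w)>\rho$, then $w*\phi$ vanishes near $p$. If $\dist(p,\supp w)<\rho$, then $\int_{B_\rho}w(p-t)e^{\xi\cdot t}\,dt$ is an analytic function of $\xi$ that is not identically zero. So it is nonzero for almost every $\xi\in\RR^d$. By Fubini's theorem, one $\xi$ works for all $w$ and almost all such $p$. Since $w*\phi$ is continuous, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:step}]
Take $\sigma$ and $\sigma'$ satisfying Lemmas \ref{lm:contract} and \ref{lm:signs}. Partition $U'$ into the components of $\{\sigma'\ne\sigma\}$ and the remaining single edges. Write each part as $p+A$, where $p$ is its least point and $A\subseteq\Gamma$ is finite. The \textit{type} of the part is $(A,a)$, where $a(\gamma)=\sigma'(p+\gamma)$ if this value is $0$ or $1$, and $a(\gamma)=*$ otherwise. There are countably many types.

Say that $(A,a)$ is \textit{feasible} at a point $p$ if some weighting of $p+A$ by numbers in $[0,1]$ has the same vertex sums as $\sigma|_{p+A}$ and takes the value $a(\gamma)$ at $p+\gamma$ whenever $a(\gamma)\ne*$. The function $\sigma'$ shows that the type of each part is feasible at its least point. Feasibility is the solvability of a finite linear system with integer coefficients. By Fourier--Motzkin elimination, it depends only on the signs of finitely many expressions \eqref{eq:form}. So, by Lemma \ref{lm:signs}, the type of almost every part is feasible on a neighborhood of its least point.

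By inner regularity, choose finitely many types $(A_j,a_j)$ and compact sets $K_j$ of such least points, so that the sets $K_j+\gamma$, $\gamma\in A_j$, cover $U'$ up to measure less than $\eps$. These compact sets are pairwise disjoint. Hence there are open sets $V_j\supseteq K_j$ on which $(A_j,a_j)$ is feasible, such that the sets $V_j+\gamma$ are still pairwise disjoint and contained in $U'$.

For every $p\in V_j$ replace $\sigma$ on $p+A_j$ by the lexicographically least weighting that witnesses feasibility. This gives a fractional tile $g'$ that equals $g$ off $U'$. It is identically $0$ or identically $1$ on each open set $V_j+\gamma$ with $a_j(\gamma)\ne*$. Since $Q(g')\subseteq\overline{U'}$ and $\partial U'$ is null,
$$
|Q(g')|<|\{0<\sigma'<1\}|+\eps<6\eps=\delta .
$$
This proves the proposition, and with it Theorem \ref{th:main}.
\end{proof}

\section{Tiles in the interior of $D_1+D_2$}\label{s:sum}

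We prove Theorem \ref{th:sum}. Normalize the volumes to be $1$ and let $f=\one_{D_1}*\one_{D_2}$. The first assertion is Theorem \ref{th:main} for this $f$.

Assume now the hypothesis on subspaces. In particular $L_1\cap L_2=\{0\}$. We show that, for some $\delta>0$, the graph $\{f\ge\delta\}$ satisfies Hall's condition for all finite subsets of $X_1$ and of $X_2$. By Hall's theorem it then contains a common fundamental domain. As $\{f\ge\delta\}$ is a compact subset of the open set $\{f>0\}\subseteq D_1+D_2$, Corollary \ref{cor} and Theorem \ref{th:main} complete the proof. By symmetry it is enough to treat subsets of $X_2$. Suppose that Hall's condition fails there for every $\delta$.

\step{1. Two unions of tiles that nearly coincide.}
The condition must fail within a single coset $p+\Gamma$. Consider the two tilings of $\RR^d$ by the sets $A_a=D_1+a$, $a\in L_1$, and $A'_b=p+b-D_2$, $b\in L_2$. Identify $A_a$ with the vertex $p-a+L_2$ and $A'_b$ with the vertex $p+b+L_1$. The edge between them has weight $f(p+b-a)=|A_a\cap A'_b|$.

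A set violating Hall's condition, together with its neighbors, is a finite family $\mathcal W$ of tiles with the following properties. If $W$ and $W'$ are the unions of its tiles of the first and second kind, then
\begin{equation}\label{eq:hall}
|W|>|W'|,\qquad |A_a\cap A'_b|<\delta\quad\text{whenever }A_a\in\mathcal W,\ A'_b\notin\mathcal W.
\end{equation}
Call two tiles, of either kind, \textit{adjacent} if their reference points ($a$ or $p+b$) are within a fixed large distance. Then intersecting tiles are adjacent, and the adjacency graph is connected with degrees at most a constant $\Delta$. A \textit{boundary pair} is a pair of adjacent tiles of which exactly one is in $\mathcal W$. Among the finite families satisfying \eqref{eq:hall}, choose one with the least number $n$ of boundary pairs.

Every adjacency component of $\mathcal W$ has at least $1/(\Delta\delta)$ tiles. Indeed, in a smaller component the number of tiles of the first kind minus the number of the second kind is less than $1$, by the second part of \eqref{eq:hall}. So it is at most $0$, and removing the component preserves \eqref{eq:hall} and lowers $n$. In the same way, a component of the complement with fewer than $1/(\Delta\delta)$ tiles could be added to $\mathcal W$, so there is none.

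We have $|W\triangle W'|\le2|W\setminus W'|\le2n\delta$. Averaging over the boundary pairs, we find one with a reference point $z$ such that
$$
\int_{W\triangle W'}(1+|x-z|)^{-d-1}\,dx\le C\delta,
$$
where $C$ does not depend on $\delta$.

\step{2. Passing to the limit.}
Translate by $L_1$ to keep $z$ bounded, and relabel the second tiling to keep $p$ bounded. Let $\delta\to0$ along a sequence for which $p$ converges and the membership of each tile in $\mathcal W$ stabilizes. In the limit $W=W'$; from here on, equalities of sets hold up to null sets. By the lower bound on components, the limit family and its complement are both infinite. So $W$ and its complement each contain infinitely many tiles $A_a$. Since $d\ge2$, the group $L_1$ is one-ended. Hence there are $e\in L_1$ and distinct $a_1,a_2,\ldots\in L_1$ such that $W$ contains $A_{a_j}$ and misses $A_{a_j+e}$.

\step{3. A common subspace.}
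Choose $b_j\in L_2$ so that $v_j=a_j-b_j$ is bounded. The $v_j$ are distinct, as $L_1\cap L_2=\{0\}$. Passing to a subsequence, we may assume that $v_j\to v$ with $v_j\ne v$. Only finitely many patterns of tiles occur in a given ball. So we may also assume that on each ball $W-a_j$ and $W-b_j$ eventually coincide with fixed sets $Y$ and $Y'$. Neither $Y$ nor its complement is null.

On each ball we eventually have $Y+v_j=Y'$. Hence $Y+v=Y'$, and on each ball $Y+(v_j-v)=Y$ for large $j$. Taking integer multiples of $v_j-v$, we see that $Y$ is invariant under the line spanned by any limit of the directions of these vectors. So the identity component $V$ of the closed group of periods of $Y$ is a subspace different from $\{0\}$ and $\RR^d$.

Let $t\in V+L_1$. Then $Y$ and $Y+t$ are both unions of tiles $A_a$. If $t$ is short enough, they differ in measure less than $1$ on every such tile, by continuity of translation for $\one_{D_1}$ in $L^1$. So they are equal. Thus the periods of $Y$ include the identity component of $\overline{V+L_1}$, which must therefore be $V$. This means that the image of $L_1$ in $\RR^d/V$ is discrete, so $L_1\cap V$ spans $V$. The same argument for $Y'$ shows that $L_2\cap V$ spans $V$. This contradicts the hypothesis and proves Theorem \ref{th:sum}.

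\section{A support with no measurable common tile}\label{s:example}

We prove Theorem \ref{th:example}. A $2$-regular bipartite graphing without a measurable perfect matching was first constructed by Laczkovich \cite{Lac}. We need one whose edges form a compact subset of $\RR^d$ for the given lattices.

Since $k\ge2$, there are $\alpha,\beta\in L_2$ that generate a free action of $\ZZ^2$ on $X_1$. After replacing them by suitable multiples, they generate a dense subgroup of a subtorus. Then $2\alpha,2\beta$ generate a dense subgroup of the same subtorus. Consequently no measurable $s:X_1\to\{\pm1\}$ satisfies
\begin{equation}\label{eq:checker}
s(x+\alpha)=s(x+\beta)=-s(x)\quad\text{almost everywhere},
\end{equation}
since it would be invariant under the whole subtorus. We regard each orbit as a square grid, with its Euclidean distance.

\begin{lemma}\label{lm:tree}
One can assign to almost every $x\in X_1$ a grid neighbor, its \emph{parent}, so that almost every orbit becomes a single tree in which each vertex has finitely many descendants. The direction from $x$ to its parent is constant near almost every $x$.
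\end{lemma}

\begin{proof}
We use a nested sequence of sparse connected sets, as in the known constructions of one-ended trees (compare \cite{Tim}). Call a subset of $X_1$ \textit{elementary} if it is a finite union of half-open boxes, in coordinates given by a basis of $L_1$. Rules of bounded range in the grid turn elementary sets into elementary sets. In particular, every elementary set has an elementary subset that is a maximal $R$-separated subset of it in each orbit. To get it, select greedily from a finite partition into sufficiently small boxes.

We construct elementary sets $X_1=S_0\supseteq S_1\supseteq\cdots$ and constants $c_n$. In each orbit, $S_n$ will be $c_n$-dense, and any two of its points at distance $l$ will be joined by a grid path in $S_n$ of length at most $c_nl$. Given $S_n$, take a large $R$ and an elementary maximal $R$-separated set $P\subseteq S_n$. It is $2R$-dense. Join every two points of $P$ at distance at most $5R$ by a shortest path in $S_n$, and let $S_{n+1}$ be the union of these paths. This set has the required properties and measure $O(c_n/R)$.

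Partition each orbit into the Voronoi cells of $P$. A \textit{cluster} is a connected component of the part of $S_n\setminus S_{n+1}$ in one cell. Each cluster is linked to $S_{n+1}$ by a bounded chain of neighboring clusters. Choose one grid edge from the cluster to $S_{n+1}$, or to a cluster with a shorter chain. Direct a spanning tree of the cluster towards this edge. This defines the parents on $S_n\setminus S_{n+1}$ by a rule of bounded range.

Every point reaches $S_n$ in a number of steps bounded in terms of $n$. So points outside $\bigcap S_n$ have finitely many descendants. Moreover, the first ancestors in $S_n$ of two neighbors $x,y$ are joined in $S_n$ within a distance $r_n$ of $x$, where $r_n$ does not depend on the present $R$. If the ball of radius $r_n$ about $x$ lies in one Voronoi cell and misses $S_{n+1}$, these ancestors lie in one cluster. Then $x$ and $y$ have a common ancestor.

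The Voronoi cells are convex, have diameter $O(R)$, and their centers have density $O(R^{-2})$. So for large $R$ both $S_{n+1}$ and the set of $x$ that fail the last condition have measure less than $2^{-n}$. The lemma follows.
\end{proof}

Let $T$ be a compact common tile with null boundary, given by Theorem \ref{th:main}. For almost every $x\in X_1$ let $t(x)$ be the point of $T$ in the coset $x$, and put $x^*=t(x)+L_2$. Up to null sets, $x\mapsto x^*$ is a bijection from $X_1$ to $X_2$.

Define a permutation of $X_1\times\{\pm1\}$ with one cycle for each $x$. If $y_1,\dots,y_j$ are the children of $x$, listed in a fixed order of the four directions, this cycle is
\begin{equation}\label{eq:cycle}
(x,+1)\to(y_1,-1)\to\cdots\to(y_j,-1)\to(x,+1).
\end{equation}
For each arrow $(y,a)\to(z,b)$, write $z=y+\ell$ with $\ell\in\ZZ\alpha+\ZZ\beta$, and put the point $t(z)-\ell$ into $S$. This point is an edge from $y$ to $z^*$. Give it the label $a$ at $y$ and the label $b$ at $z^*$.

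The two arrows that start at $y$ lead to different points $z$. One leads to $y$ or a child of $y$, and the other to a sibling or the parent. So every vertex lies on exactly two edges of $S$, one with each label. Thus $\frac12\one_S$ tiles with both lattices. Only finitely many vectors $\ell$ occur, so $S$ is bounded. By Lemma \ref{lm:tree} and $|\partial T|=0$, the function $\one_S$ is almost everywhere constant near almost every point. Hence $S$ differs from the compact set $\supp\one_S$ by a null set, and we may replace it by this set.

Suppose that a measurable $E\subseteq S$ tiles with both lattices. Let $s(x)$ be the label at $x$ of the edge of $E$ at $x$, and let $s^*(x)$ be the label at $x^*$ of the edge of $E$ at $x^*$. For each arrow $(y,a)\to(z,b)$ we have $s(y)=a$ if and only if $s^*(z)=b$, since both say that the corresponding edge is in $E$.

We claim that $s=s^*$ almost everywhere, by induction on the number of descendants. If this holds for the children of $x$, then going around \eqref{eq:cycle} gives
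$$
s(x)=1\iff s(y_1)=-1\iff\cdots\iff s(y_j)=-1\iff s^*(x)=1.
$$
This proves the claim. It also shows that $s$ has opposite signs at a child and its parent. Since the tree spans the grid, $s$ satisfies \eqref{eq:checker}, which is impossible. This proves Theorem \ref{th:example}.

\end{document}
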